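\documentclass[11pt]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks,linkcolor=blue,citecolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\define}[1]{{\bf\boldmath #1}}
\newcommand{\C}{\mathcal C}
\newcommand{\D}{\mathcal D}
\newcommand{\E}{\mathcal E}
\newcommand{\K}{\mathcal K}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Cospan}{\mathrm{Cospan}}
\newcommand{\Span}{\mathrm{Span}}
\newcommand{\Set}{\mathrm{Set}}
\newcommand{\FinSet}{\mathrm{FinSet}}
\newcommand{\Mon}{\mathrm{Mon}}
\newcommand{\op}{\mathrm{op}}
\newcommand{\tw}[1]{\langle #1\rangle}

\title{Hypergraph structures on decorated cospan categories}
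\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $F$ be a lax monoidal functor on a category $\C$ with finite colimits. Fong
proved that if $F$ is braided, then the category $F\Cospan$ of decorated cospans
has a hypergraph structure. We determine all hypergraph structures on this
category, with no braiding assumed on $F$, and with the monoidal product, unit,
symmetry and Frobenius monoids all left arbitrary. Up to conjugacy they are in
bijection with the `commutative twists' of $F$: natural actions of the
decorations on the objects they decorate that deform the multiplication of
decorations into a commutative one. It follows that over finite sets Fong's
hypothesis is necessary and his structure is the only one. We show by example
that both of these statements fail for general $\C$.
\end{abstract}

\section{Introduction}

An open network can be described by a cospan $X\to N\leftarrow Y$, which marks
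inputs and outputs among the nodes $N$, together with a decoration of $N$, such
as a graph. Two networks are joined by forming a pushout and pushing both
decorations into it. Fong \cite{F15} showed that any lax monoidal functor
$F\colon(\C,+)\to(\D,\otimes)$ yields a category $F\Cospan$ in this way. His main
theorem adds that when $F$ is braided, $F\Cospan$ is a hypergraph category:
networks can also be set side by side, and their wires can be split, merged and
terminated.

This theorem gives one sufficient condition and constructs one structure. One
would like to know that the condition is necessary and that the structure is
unique, so that joining networks end to end already determines every other way
of wiring them together. In this article we find exactly how far this is true.

Here is what can go wrong. The decorations on an object $N$ form a monoid, and
each decoration gives an endomorphism of $N$ in $F\Cospan$. So does each
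automorphism of $N$. Together they generate a semidirect product, and the
category sees this product but need not see its factors. The dihedral group of
order eight, for instance, is both $\Z/4\rtimes\Z/2$ and
$(\Z/2)^2\rtimes\Z/2$. We shall turn this coincidence into a single category of
decorated cospans with two inequivalent hypergraph structures.

More precisely, a \emph{twist} of $F$ assigns to each decoration $s$ of $N$ an
automorphism $\gamma_s$ of $N$, naturally and multiplicatively. A twist changes
the product of decorations from $t\cdot s$ to $F\gamma_s(t)\cdot s$, but leaves the
category of decorated cospans unchanged up to isomorphism. Whenever the new
product is commutative, Fong's theorem therefore supplies a hypergraph structure
on $F\Cospan$. Our main result, Theorem \ref{thm:main}, says that
\begin{quote}
\emph{for every $\C$ with finite colimits and every lax monoidal $F$, each
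hypergraph structure on the category $F\Cospan$ arises, up to conjugacy, from
exactly one commutative twist.}
\end{quote}
Nothing is assumed about how the unknown monoidal product is related to
coproducts in $\C$. Fong's theorem provides the structure belonging to the trivial
twist. Over finite sets there are no other twists, so there his theorem becomes
an `if and only if', with uniqueness. Over other bases there are noncommutative
decorations for which $F\Cospan$ is a hypergraph category all the same.

Fong's theorem has been extended in several directions. Courser \cite{Co} lifted
the construction to bicategories. Baez, Courser and Vasilakopoulou \cite{BCV}
lifted it to symmetric monoidal double categories, and Patterson \cite{Pa}
generalised their construction; see \cite{Ba} for a survey. Decorated corelations
\cite{F18} and cospan algebras \cite{FS} present all hypergraph categories up to
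equivalence, but take the hypergraph structure as given. To our knowledge the
question of which such structures a decorated cospan category admits has not
been treated. Closest to it are the work of Contreras, Keller and Mehta
\cite{CKM}, who describe Frobenius monoids in spans of sets for the usual
monoidal product, and the characterisations of bicategories of spans in
\cite{CKS,LWW}. In a bicategory of spans the original maps can be recognised as
the left adjoints. This tool is missing here, as $F\Cospan$ has no 2-cells. Our
substitute is Proposition \ref{prop:adjoint}, which shows that a functor with a
two-sided adjoint must preserve the directions of maps.

\subsection{Outline.}
After some background we introduce twists and state the main theorem in Section
\ref{sec:twists}. We prove it in Section \ref{sec:proof}, and apply it to
equivalences of decorated cospan categories in Section \ref{sec:equiv}. Section
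\ref{sec:ex} contains examples. The proof of Proposition \ref{prop:adjoint} and
one matrix computation are given in Appendix \ref{sec:app}.

\subsection{Notation.}
Categories are small relative to a suitable universe. We write
\begin{itemize}
\item $1$ for identity morphisms and for units of monoids;
\item $\top$ for a terminal object and $!$ for the map into it;
\item $p_1,p_2$ for the projections of a product and $\Delta$ for the diagonal.
\end{itemize}

\section{Background}

\subsection{Decorated cospan categories.}
Let $\C$ have finite colimits and let $(F,\varphi)\colon(\C,+)\to(\D,\otimes)$ be
lax monoidal. A \define{decoration} of $N$ is a morphism from the monoidal unit
of $\D$ to $FN$. The category $F\Cospan$ of \cite[Proposition 3.2]{F15} has the
objects of $\C$, and its morphisms are isomorphism classes of cospans with a
decoration of the apex.

The decorations of $N$ form a monoid, in which $ts$ is the image of $s\otimes t$
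under $F[1,1]\circ\varphi_{N,N}$, and maps of $\C$ act by homomorphisms. To compose
a cospan decorated by $s$ with a subsequent one decorated by $t$, one pushes both
decorations into the pushout and multiplies them. So $F\Cospan$ depends only on
this functor $\C\to\Mon$. Conversely, every functor $\C\to\Mon$ arises from a lax
monoidal functor to $(\Set,\times)$. These reductions are well known
\cite{F18,MV}, and from now on we regard $F$ as a functor $\C\to\Mon$.

We call $F$ \define{commutative} if all its monoids are. A lax braided monoidal
functor is commutative in this sense, and a commutative $F$ is lax braided as a
functor to $\Set$.

\subsection{Spans and their shapes.}
Our arguments are easier to follow with the arrows reversed. Put $\E=\C^\op$, a
category with finite limits, and write $M\colon\E^\op\to\Mon$ for $F$. For
$f\colon X'\to X$ in $\E$ and $s\in M(X)$ we write $s|f\in M(X')$ for the image of
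$s$. We denote $F\Cospan$ by $\K(\E,M)$, or just $\K$, and reserve the word
\define{map} for morphisms of $\E$.

A morphism $X\to Y$ of $\K$ is an isomorphism class of triples $(a,s,b)$, with
\define{left leg} $a\colon P\to X$, \define{right leg} $b\colon P\to Y$ and
$s\in M(P)$. Put
\[
 f_*=(1,1,f),\qquad f^*=(f,1,1),\qquad [s]=(1,s,1).
\]
Then $(a,s,b)=b_*[s]a^*$, and composition is determined by the rules
\begin{gather*}
 (gf)_*=g_*f_*,\qquad (gf)^*=f^*g^*,\qquad [t][s]=[ts],\\
 [s]f_*=f_*[s|f],\qquad f^*[s]=[s|f]f^*,\qquad g^*f_*=q_*p^*,
\end{gather*}
where in the last rule $fp=gq$ is a pullback square.

Forgetting decorations is a functor $\K\to\Span(\E)$, and we call the image $|g|$
of $g$ its \define{shape}. A morphism is \define{forward} if its left leg is
invertible, and \define{backward} if its right leg is. A forward morphism is
$f_*[s]$ for unique $f$ and $s$. Both legs of an invertible span are invertible
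\cite[\S4.2]{Cr}, so isomorphisms of $\K$ are forward and backward.

A \define{restriction} of $(a,s,b)$ is a morphism of the form $(au,s|u,bu)$.
Restrictions are preserved by composition on either side, and $u_*u^*$ is a
restriction of the identity. We shall also use the following without comment.
The left leg of $hg$ is the left leg of $g$ composed with a pullback of the left
leg of $h$. If $m$ is monic then $m^*m_*=1$, and $m_*m^*g=g$ whenever the right leg
of $g$ factors through $m$.

Reflecting spans gives an isomorphism $\K(\E,M)^\op\cong\K(\E,M^\op)$, where $M^\op$
has the opposite multiplications. It exchanges $f_*$ with $f^*$ and forward with
backward. This is what we mean by duality below.

\subsection{Hypergraph categories.}
A \define{hypergraph structure} on a category is a symmetric monoidal structure
together with a special commutative Frobenius monoid $(X,\mu,\eta,\delta,\epsilon)$
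on each object, compatible with the monoidal product. Here `special' means
$\mu\delta=1$. A \define{hypergraph functor} is a strong symmetric monoidal functor
that carries the chosen Frobenius monoids to the chosen ones. Hypergraph
categories are compact closed. See \cite[\S2.2]{F15} for details.

In our notation Fong's theorem \cite[Theorem 3.4]{F15} reads as follows. If $M$ is
commutative, then $\K(\E,M)$ is a hypergraph category with unit $\top$, with
$X\otimes Y=X\times Y$ and
\[
 (a,s,b)\otimes(a',s',b')=\big(a\times a',\ (s|p_1)(s'|p_2),\ b\times b'\big),
\]
with coherence maps those of the product in $\E$, and with Frobenius monoids
$(X,\Delta^*,!^*,\Delta_*,!_*)$. We call this the \define{standard} structure.

A hypergraph structure can always be altered by conjugating with an automorphism
of each object, and we do not wish to count such alterations. Call two hypergraph
structures on one category \define{conjugate} if there is a hypergraph functor
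between them that is the identity on objects and is naturally isomorphic to the
identity functor. This is an equivalence relation.

\section{Twisted decorations}\label{sec:twists}

We begin with the construction that will account for all hypergraph structures.

\begin{definition}
A \define{twist} of $F\colon\C\to\Mon$ is a family of monoid homomorphisms
$FN\to\mathrm{Aut}_\C(N)$, $s\mapsto\gamma_s$, such that
$f\circ\gamma_s=\gamma_{Ff(s)}\circ f$ for all $f\colon N\to N'$ in $\C$. The
\define{twisted product} on $FN$ is
\[
 t\ast s=F\gamma_s(t)\cdot s .
\]
The twist is \define{commutative} if this product is commutative for every $N$.
\end{definition}

Read in $\E$, a twist consists of automorphisms with
\begin{equation}\label{eq:twist}
 \gamma_sf=f\gamma_{s|f},\qquad \gamma_{ts}=\gamma_s\gamma_t,\qquad\gamma_1=1,
\end{equation}
and $t\ast s=(t|\gamma_s)\,s$.

\begin{proposition}\label{prop:twist}
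Let $\gamma$ be a twist. The sets $FN$, with the twisted products and the original
action of maps, form a functor $F^\gamma\colon\C\to\Mon$. There is an isomorphism of
categories
\[
 \Psi_\gamma\colon F^\gamma\Cospan\longrightarrow F\Cospan,\qquad
 (a,s,b)\longmapsto(a,s,b\gamma_s),
\]
which fixes all objects and all undecorated morphisms.
\end{proposition}

\begin{proof}
Put $\tw s=(\gamma_s)_*[s]$ in $\K$. The first equation of \eqref{eq:twist} gives
\begin{equation}\label{eq:slide}
 \tw sf_*=f_*\tw{s|f},\qquad f^*\tw s=\tw{s|f}f^*,
\end{equation}
and also $(t\ast s)|f=(t|f)\ast(s|f)$. Since
$\gamma_{t\ast s}=\gamma_s\gamma_{t|\gamma_s}=\gamma_t\gamma_s$, we have
$\tw t\tw s=\tw{t\ast s}$. As $s\mapsto\tw s$ is injective and $\tw1=1$, the twisted
product is a monoid structure. The morphisms $\tw s$ thus obey the composition
rules of $F^\gamma\Cospan$, and so $(a,s,b)\mapsto b_*\tw sa^*$ is a functor. On
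morphisms its inverse is $(a,s,b)\mapsto(a,s,b\gamma_s^{-1})$.
\end{proof}

We write $M^\gamma$ for $F^\gamma$ viewed as a presheaf on $\E$.

\begin{remark}
Deforming a group law by a family of automorphisms indexed by the group itself is
the mechanism behind skew braces \cite{GV}, and in particular behind the bi-skew
braces of Childs \cite{Ch}. A twist is an analogue of this for a functor of
monoids.
\end{remark}

If $\gamma$ is commutative, we may transport the standard structure of
$F^\gamma\Cospan$ along $\Psi_\gamma$. This gives a hypergraph structure $H_\gamma$ on
$F\Cospan$.

\begin{theorem}\label{thm:main}
Let $\C$ be a category with finite colimits and let $F$ be any lax monoidal functor
on $(\C,+)$. Then $\gamma\mapsto H_\gamma$ is a bijection from the commutative twists
of $F$ to the conjugacy classes of hypergraph structures on the category
$F\Cospan$. In particular, $F\Cospan$ admits a hypergraph structure if and only if
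$F$ has a commutative twist.
\end{theorem}

The functor whose monoids are all trivial has just one twist, which gives the
following.

\begin{corollary}
For every category $\C$ with finite colimits, $\Cospan(\C)$ has exactly one
hypergraph structure up to conjugacy.
\end{corollary}

\section{Recovering the twist}\label{sec:proof}

We prove Theorem \ref{thm:main} by determining first the monoidal product and then
the Frobenius monoids. At the outset we know one useful fact about the product:
tensoring with an object has a two-sided adjoint, namely tensoring with its dual.
This already controls shapes.

\begin{proposition}\label{prop:adjoint}
Let $S\colon\K(\E',M')\to\K(\E,M)$ be a functor, and suppose that some functor is both
left and right adjoint to $S$. Then for each map $f$ of $\E'$ there is a map $\bar f$
of $\E$ with $|Sf_*|=\bar f_*$ and $|Sf^*|=\bar f^*$.
\end{proposition}

The proof occupies Appendices \ref{app:fact}--\ref{app:two}.

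\subsection{The monoidal product.}

\begin{proposition}\label{prop:monoidal}
Let $(\boxtimes,I)$ be a compact closed symmetric monoidal structure on $\K=\K(\E,M)$
in which $\top$ carries a special Frobenius monoid. Then there is a commutative twist
$\gamma$ such that $\Psi_\gamma$ underlies a strong symmetric monoidal functor
$(\K(\E,M^\gamma),\otimes)\to(\K,\boxtimes)$.
\end{proposition}

\begin{proof}
Proposition \ref{prop:adjoint} applies to all the functors $X\boxtimes-$ and
$-\boxtimes Y$. We suppress unitors, which is harmless as their shapes are
invertible.

\medskip\noindent\emph{Step 1: the unit is $\top$.}
Let $\pi\colon I\to\top$ be the unique map, and let $(\mu,\eta,\delta,\epsilon)$ be the
Frobenius monoid on $\top$. If $\eta=(a,s,b)$ then $b=\pi a$, so $\eta=\pi_*z$ for an
endomorphism $z$ of $I$. Hence
\[
 1_\top=\mu(1\boxtimes\pi_*)\circ(1\boxtimes z).
\]
The shape of an endomorphism of $\top$ is an object of $\E$, and composition is the
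product. If $P\times Q$ is terminal then $P$ is a retract of it, and so is terminal.
Thus $\mu(1\boxtimes\pi_*)$ has the identity as its shape. In the same way so do
$\mu(\pi_*\boxtimes1)$, $(1\boxtimes\pi^*)\delta$ and $(\pi^*\boxtimes1)\delta$.

By Proposition \ref{prop:adjoint} there are maps $j,k\colon\top\to\top\boxtimes\top$
with
\[
 |1\boxtimes\pi_*|=j_*,\quad|1\boxtimes\pi^*|=j^*,\quad
 |\pi_*\boxtimes1|=k_*,\quad|\pi^*\boxtimes1|=k^*.
\]
By the previous paragraph, each of $j$ and $k$ lifts both to the apex of $\mu$ and to
the apex of $\delta$. So each factors through the pullback of these apices over
$\top\boxtimes\top$. This pullback is terminal because $\mu\delta=1$, and therefore
$j=k$. The interchange law now gives
\[
 |\pi_*\pi^*|=|(\pi^*\boxtimes1)(1\boxtimes\pi_*)|=j^*j_*=1.
\]
The apex of $\pi_*\pi^*$ is $I$, so $I$ is terminal. We may assume that $I=\top$.

\medskip\noindent\emph{Step 2: decorations created by tensoring.}
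Let $T=-\boxtimes Y$; what follows holds equally for $X\boxtimes-$. We have
$(1\boxtimes{!_*})\circ T[s]=[s]\circ(1\boxtimes{!_*})$, and $1\boxtimes{!_*}$ is forward.
So $T[s]$ is forward. Dually it is backward, and thus it has invertible shape.

For a map $f$ write $Tf_*=\bar f_*[c_f]$ and $Tf^*=[c'_f]\bar f^*$. We claim that
\begin{equation}\label{eq:cc}
 c'_fc_f=1 .
\end{equation}

First let $w\colon X\to D$ be a split monomorphism. Then $\bar w$ is monic, as
$w^*w_*=1$. Let $\Phi=-\boxtimes Y^*$ be the left adjoint of $T$, and let
$\zeta\colon\Phi TX\to D$ be the transpose of $\bar w_*$. Transposing
$\bar w_*[c_w]=Tw_*$ shows that $\zeta\circ\Phi[c_w]$ is the counit followed by $w_*$.
Since $\Phi[c_w]$ has invertible shape, the right leg of $\zeta$ factors through $w$.
So $w_*w^*\zeta=\zeta$, that is, $T(w_*w^*)\bar w_*=\bar w_*$. This says that
$c_wc'_w=1$, and hence $T(w_*w^*)=\bar w_*\bar w^*$.

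Now let $f$ be arbitrary, with kernel pair $k_1,k_2$ and diagonal $d$. Then
$T(f^*f_*)=T(k_{2*})T(k_1^*)$ has as a restriction
\[
 T(k_{2*})\,\bar d_*\bar d^*\,T(k_1^*)=T(k_{2*}d_*d^*k_1^*)=1.
\]
But $T(f^*f_*)=[c'_f]\bar f^*\bar f_*[c_f]$ has the kernel pair of $\bar f$ as its shape.
The only restriction of it with identity legs is that along the diagonal, where the
decoration is $c'_fc_f$. This proves \eqref{eq:cc}.

\medskip\noindent\emph{Step 3: the product of undecorated morphisms.}
Fix $X$ and $Y$. There are maps $p\colon X\boxtimes Y\to X$ and $q\colon X\boxtimes Y\to Y$
and decorations $x_i,y_i$ of $X\boxtimes Y$ with
\[
 1\boxtimes{!_*}=p_*[y_1],\quad 1\boxtimes{!^*}=[x_1]p^*,\quad
 {!_*}\boxtimes1=q_*[y_2],\quad {!^*}\boxtimes1=[x_2]q^*,
\]
and $x_iy_i=1$ by \eqref{eq:cc}. By interchange,
$q_*[y_2x_1]p^*=({!_*}\boxtimes1)(1\boxtimes{!^*})={!^*}{!_*}$. This is the undecorated
span $X\leftarrow X\times Y\to Y$. So $(p,q)$ is invertible and $y_2x_1=1$. Thus $y_2$
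has both a left and a right inverse, and we get $x_1=x_2=y_2^{-1}$ and $y_1=y_2$.

Transport $\boxtimes$ along the isomorphisms $(p,q)_*[y_2]$. We may then assume that
$X\boxtimes Y=X\times Y$, and that the four morphisms displayed above are $p_{1*}$,
$p_1^*$, $p_{2*}$ and $p_2^*$. Taking one factor to be $\top$, we see that the unitors
are the standard ones.

Observe that if a morphism $g$ into a product satisfies $p_{1*}g=f_{1*}$ and
$p_{2*}g=f_{2*}$, then $g=(f_1,f_2)_*$. By interchange this gives
$f_*\boxtimes1=(f\times1)_*$, and dually $f^*\boxtimes1=(f\times1)^*$. The same holds in
the second variable. By naturality with respect to the morphisms $!_*$, the composite
of the associator with any of the three projections is determined by a component of
the associator in which two of the objects are $\top$. Such a component is a composite
of unitors, by coherence. So the associator is the standard one, by the same
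observation, and likewise so is the symmetry.

\medskip\noindent\emph{Step 4: the product of decorations.}
Let $s\in M(X)$. Since $p_{1*}([s]\boxtimes1_Y)=[s]p_{1*}$, Step 2 shows that
$[s]\boxtimes1_Y=h_*[s|p_1]$ for an automorphism $h$ of $X\times Y$ over $X$. Using
generalised elements, write
\[
 h(x,y)=(x,\psi_s(x,y)),\qquad h^{-1}(x,y)=(x,\psi'_s(x,y)).
\]
For maps $g\colon Y\to Y'$ and $f\colon X'\to X$, the interchange law and the rule
$[s]f_*=f_*[s|f]$ give
\begin{equation}\label{eq:psi}
 g\,\psi_s(x,y)=\psi_s(x,gy),\qquad \psi_s(fx',y)=\psi_{s|f}(x',y),
\end{equation}
and similarly for $\psi'$. Define $\gamma_s(x)=\psi_s(x,x)$ and
$\gamma'_s(x)=\psi'_s(x,x)$. By \eqref{eq:psi} we have $\gamma_sf=f\gamma_{s|f}$, and
$\gamma'_s\gamma_s(x)=\psi_s(x,\psi'_s(x,x))=x$. Similarly $\gamma_s\gamma'_s=1$. So
$\gamma_s$ is an automorphism, and $\tw s=(\gamma_s)_*[s]$ satisfies \eqref{eq:slide}.
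Again by \eqref{eq:psi},
\[
 \gamma_{s|p_1}(x,y)=\psi_s(x,(x,y))=(\gamma_s(x),\psi_s(x,y)).
\]
This gives the first of the following equations, and the second follows by symmetry:
\begin{equation}\label{eq:tensor}
 \tw s\boxtimes1=\tw{s|p_1},\qquad 1\boxtimes\tw t=\tw{t|p_2}.
\end{equation}

In particular each $g=\tw s$ satisfies $(g\boxtimes1)\Delta_*=\Delta_*g$, and hence so does
each composite $\tw t\tw s$. Write $\tw t\tw s=k_*\tw r$, where $r=(t|\gamma_s)s$ and
$k=\gamma_t\gamma_s\gamma_r^{-1}$. The equation then says that $(k\times1)\Delta=\Delta k$,
so $k=1$. Therefore
\[
 \gamma_{(t|\gamma_s)s}=\gamma_t\gamma_s=\gamma_s\gamma_{t|\gamma_s}.
\]
As $t|\gamma_s$ ranges over all of $M(X)$, and clearly $\gamma_1=1$, the family $\gamma$ is
a twist.

By \eqref{eq:tensor} and interchange, $s|p_1$ and $t|p_2$ commute under $\ast$.
Restricting along $\Delta$ shows that $\gamma$ is commutative. Finally, Step 3 and
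\eqref{eq:tensor} say that $\Psi_\gamma$ carries $\otimes$ to $\boxtimes$ and preserves the
coherence maps.
\end{proof}

\subsection{The Frobenius monoids.}

\begin{proposition}\label{prop:frob}
Let $M$ be commutative. The special commutative Frobenius monoids on an object $X$ of
$(\K(\E,M),\otimes)$ are precisely the conjugates of the standard one by the
automorphisms $[u]$, for $u\in M(X)$ invertible.
\end{proposition}

\begin{proof}
Such conjugates are clearly special commutative Frobenius monoids. Conversely, let
$(\mu,\eta,\delta,\epsilon)$ be one. Its shape is a special commutative Frobenius monoid
in $\Span(\E)$, and each representable functor $\E(A,-)$ carries this to one in
$\Span(\Set)$. The latter is standard by Lemma \ref{lem:sets}. The Yoneda lemma then shows
that the shape is standard too. So
\[
 \mu=[m]\Delta^*,\qquad\eta=[u]{!^*},\qquad\delta=\Delta_*[d],\qquad\epsilon={!_*}[e]
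\]
for some $m,u,d,e\in M(X)$. The unit, special and counit laws read $mu=1$, $md=1$ and
$ed=1$. Hence $d=u$ and $m=e=u^{-1}$, and this is the conjugate of the standard monoid
by $[u]$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Let $H$ be a hypergraph structure on $\K$. Proposition \ref{prop:monoidal} gives a
commutative twist $\gamma$ for which $\Psi_\gamma$ is a symmetric monoidal isomorphism onto
$H$. By Proposition \ref{prop:frob}, the Frobenius monoid that $H$ assigns to $X$ is the
image under $\Psi_\gamma$ of the conjugate of the standard one by some $[u_X]$. For
$g\colon X\to Y$ put $\Psi'(g)=\Psi_\gamma([u_Y]g[u_X]^{-1})$. Give $\Psi'$ the coherence maps
that make the $\Psi_\gamma[u_X]$ a monoidal natural isomorphism $\Psi_\gamma\Rightarrow\Psi'$.
Then $\Psi'$ is a hypergraph functor to $H$, and $\Psi'\Psi_\gamma^{-1}$ exhibits $H$ as
conjugate to $H_\gamma$.

Now suppose that $H_\gamma$ and $H_{\gamma'}$ are conjugate. Then
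$\Theta=\Psi_\gamma^{-1}\Psi_{\gamma'}$ is naturally isomorphic to a strong monoidal functor
between the standard structures, and so is itself strong monoidal. It fixes undecorated
morphisms, and $\Theta[s]=(h_s)_*[s]$, where $h_s=\gamma'_s\gamma_s^{-1}$. Note that
$h_sf=fh_{s|f}$.

Let $s\in M(X)$, and let the automorphism $j$ of $X\times X$ be the shape of the coherence
map of $\Theta$ at $(X,X)$. Naturality with respect to $((h_s)_*,1)$ and to $([s],1)$ gives
\[
 (h_s\times1)j=j(h_s\times1)=h_{s|p_1}\,j.
\]
So $h_s\times1=h_{s|p_1}$. Composing with $\Delta$ gives $(h_s\times1)\Delta=\Delta h_s$, whence
$h_s=1$. Thus $\gamma=\gamma'$.
\end{proof}

\section{Equivalences between decorated cospan categories}\label{sec:equiv}

We can now say how much of the decorating functor is remembered by its category. The
monoidal category remembers all of it, and the bare category remembers it up to a twist.

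\begin{theorem}\label{thm:equiv}
Let $\C$ and $\C'$ have finite colimits, and let $F\colon\C\to\Mon$ and
$G\colon\C'\to\Mon$ be functors, with $G$ commutative.
\begin{enumerate}
\item[(i)] If $F$ is commutative, then $F\Cospan$ and $G\Cospan$ are equivalent as symmetric
monoidal categories if and only if $F\cong G\circ A$ for some equivalence $A\colon\C\to\C'$.
\item[(ii)] In general, they are equivalent as categories if and only if
$F^\gamma\cong G\circ A$ for some twist $\gamma$ and some equivalence $A\colon\C\to\C'$.
\end{enumerate}
\end{theorem}

\begin{proof}
In both parts the condition is clearly sufficient, using Proposition \ref{prop:twist} for
(ii). Necessity in (ii) follows from (i): transport the monoidal structure of $G\Cospan$
along the equivalence and apply Proposition \ref{prop:monoidal}.

So let $T\colon\K(\E,M)\to\K(\E',M')$ be a symmetric monoidal equivalence. By Proposition
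\ref{prop:frob} we may replace $T$ by an isomorphic functor and assume that it is a
hypergraph functor. The morphisms $f_*$ are exactly the $g$ with ${!_*}g={!_*}$. Hence $T$
restricts to a fully faithful functor $A\colon\E\to\E'$. This is an equivalence, because
objects isomorphic in $\K(\E',M')$ are isomorphic in $\E'$. Since $f^*$ is the transpose of
$f_*$ for the Frobenius self-duality, we also have $T(f^*)=(Af)^*$.

The endomorphisms of the form $a_*[s]a^*$ are exactly the $g$ with
$(g\otimes1)\Delta_*=\Delta_*g$, so $T$ preserves and reflects them. Given $s\in M(X)$, we can
therefore write
\[
 T[s]=(Aa)_*[t](Aa)^*,\qquad [t]=T(c_*[r]c^*),\qquad T[r]=e_*[t']e^*.
\]
The first two equations show that $ac$ is invertible, and the last two that $(Ac)e$ is. So
$c$ is both monic and split epic, and $c$ and $a$ are invertible. Thus $T[s]=[\theta s]$ for
some $\theta s\in M'(AX)$. The second and third equations, applied to an arbitrary $t$, show
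in the same way that each $[t]$ is $T(c_*[r]c^*)$ with $c$ split epic. As we now know that
$e$ is invertible, so is $c$, and $\theta$ is surjective. It is an injective homomorphism
because $T$ is a faithful functor, and it is natural by the rule $[s]f_*=f_*[s|f]$.
\end{proof}

\section{Examples}\label{sec:ex}

\subsection{Finite sets.}
Most applications take $\C=\FinSet$. Here Fong's theorem has an exact converse.

\begin{corollary}\label{cor:finset}
Let $F$ be a lax monoidal functor on $(\FinSet,+)$. Then $F\Cospan$ admits a hypergraph
structure if and only if $F$ is commutative, and in that case every hypergraph structure on
it is conjugate to the standard one.
\end{corollary}

\begin{proof}
By Theorem \ref{thm:main} it suffices to show that every twist is trivial. Let $s\in FN$. By
naturality along an inclusion we may assume that $N$ has at least three elements. Given
distinct $x,y\in N$, let $f$ be the function that identifies $x$ with $y$ and nothing else.
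From $f\gamma_s=\gamma_{Ff(s)}f$ we see that $f$ identifies $\gamma_sx$ with $\gamma_sy$. So the
permutation $\gamma_s$ preserves every two-element subset of $N$, and is the identity.
\end{proof}

Consider the labelled graphs of \cite[\S5.1]{F15}, with labels in $L=(0,\infty)$. If the edges
are numbered, the decorations of $N$ form the free monoid on $N\times L\times N$. Baez and
Courser \cite{BC} observed that the naming of edges prevents the graph functor from being
symmetric, and that passing to isomorphism classes of graphs on $N$ repairs this. The repair
replaces the free monoid by the free commutative monoid. Corollary \ref{cor:finset} shows that
the first category has no hypergraph structure for any choice of monoidal product, and that the
second has exactly one up to conjugacy.

\subsection{Sets with an involution.}
Let $\E$ be the category of finite sets with an involution $\tau$, and let $\C=\E^\op$. Take a
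group $B$ with an involutive automorphism, also written $\tau$, and a homomorphism
$\chi\colon B\to\Z/2$ with $\chi\tau=\chi$. Let $M(X)$ be the group of equivariant functions
$X\to B$. Its value on the free orbit is $B$. The formula
\[
 \gamma_s(x)=\tau^{\chi(s(x))}(x)
\]
defines an equivariant involution of $X$ and satisfies \eqref{eq:twist}, so $\gamma$ is a twist.
The twisted product is computed pointwise from the operation
\[
 b\ast a=\tau^{\chi(a)}(b)\cdot a
\]
on $B$.

\medskip\noindent\emph{Uniqueness can fail.}
Let $B=\Z/4$, with $\tau$ negation and $\chi$ parity. Then $b\ast a=a+b+2ab$, which makes $B$ a
Klein four-group. So both the trivial twist and $\gamma$ are commutative, and $F\Cospan$ has two
non-conjugate hypergraph structures. They are not even equivalent as symmetric monoidal
categories, by Theorem \ref{thm:equiv}(i): the functor $M$ takes the value $\Z/4$, while every
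element of every $M^\gamma(X)$ has order at most two. The automorphism group of the free orbit in
$F\Cospan$ is the dihedral group of the introduction.

\medskip\noindent\emph{Commutativity can fail.}
Let $B$ be the symmetric group $S_3$, with $\tau$ conjugation by a transposition $r$ and $\chi$ the
sign. For even permutations $m$ and $n$ we have
\[
 (r^jm)\ast(r^in)=r^{i+j}mn,
\]
so $(B,\ast)$ is cyclic of order six. Hence $F\Cospan$ has a hypergraph structure, although its
decorations do not commute and Fong's formula for $\otimes$ is not functorial.

\subsection{Graded sets.}
Compact closure alone would not suffice in Proposition \ref{prop:monoidal}. Let $\Gamma$ be a
nontrivial finite abelian group, and take $\E=\FinSet/\Gamma$ with trivial decorations. The
cartesian product of graded sets, with degrees added, makes $\Span(\E)$ compact closed. Its unit is
a single point of degree zero, which is not isomorphic to $\top=\Gamma$. So this structure comes from
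no twist.

\appendix
\section{Appendix: Proofs}\label{sec:app}

Appendices \ref{app:fact}--\ref{app:two} prove Proposition \ref{prop:adjoint}. The monoids of
decorations are arbitrary throughout. We first show that a right adjoint sends $w_*$ to a forward
morphism when $w$ is a regular monomorphism, and then use the second adjunction to reach all maps.

\subsection{Factorisations.}\label{app:fact}
Every morphism of $\K(\E,M)$ can be written as $b_*g_0$ with $g_0$ backward, and as $g_1\alpha^*$ with
$g_1$ forward. These factorisations have the following dual properties.
\begin{itemize}
\item[(B)] If $g_0$ is backward and $a_*g=b_*g_0$, then $g=\nu_*g_0$ for some $\nu$ with $a\nu=b$.
\item[(F)] If $g_1$ is forward and $g\alpha^*=g_1\beta^*$, then $g=g_1\nu^*$ for some $\nu$ with
$\alpha\nu=\beta$.
\end{itemize}
For (B), represent $g_0$ with identity right leg. The equation identifies its apex with that of $g$,
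compatibly with left legs and decorations, and we take $\nu$ to be the right leg of $g$.

\begin{lemma}\label{lem:cores}
Let $g\colon A\to Y$, and suppose that $h_1g$ and $h_2g$ are forward. Then there are forward morphisms
$g_1,g_2\colon A\to Y$ and an endomorphism $e$ of $A$ such that
\[
 h_1g_1=h_1g,\qquad h_2g_2=h_2g,\qquad h_1g_2=h_1ge,\qquad h_2g_1=h_2ge.
\]
\end{lemma}

\begin{proof}
Identify the apex of $h_ig$ with $A$. Its projection to the apex of $g$ is then a section $v_i$ of the
left leg of $g$. Let $g_i$ be the restriction of $g$ along $v_i$. The composite $h_ig_j$ is the
restriction of $h_ig$ along the pullback of $v_j$ along $v_i$. As $v_1$ and $v_2$ are sections of one
map, this pullback is their equaliser $n$ when $i\ne j$, and the identity when $i=j$. Take $e=n_*n^*$.
\end{proof}

\subsection{Elements of an adjunction.}\label{app:elements}
Let $\K=\K(\E,M)$ and $\K'=\K(\E',M')$, and let $\Phi\colon\K\to\K'$ be left adjoint to $S$. Write
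\[
 H(A,X)=\K'(\Phi A,X)\cong\K(A,SX).
\]
Morphisms of $\K'$ act on $H$ on the left, and those of $\K$ on the right. We denote both actions by
juxtaposition.

An element $\xi\in H(A,X)$ has a \define{$\K$-shape} and a \define{$\K'$-shape}. By its left leg we
shall always mean the left leg of its $\K$-shape, a map into $A$. By its right leg we mean the right
leg of its $\K'$-shape, a map into $X$. We call $\xi$ \define{forward} if its left leg is invertible,
\define{backward} if its right leg is invertible, and \define{balanced} if both are. With these
conventions the factorisations above, and (B) and (F), hold as stated for elements of $H$. Passing to
opposite categories exchanges $\Phi$ with $S$, so every statement about $H$ has a dual.

\begin{lemma}\label{lem:balanced}
Let $\chi\in H(A,N)$ be forward, and suppose that $\chi\beta^*$ is backward for some map $\beta$. Then
$w_*\chi$ is forward for every split monomorphism $w\colon N\to D$, and $\chi$ is balanced.
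\end{lemma}

\begin{proof}
Write $\chi=b_*\chi_0$ with $\chi_0$ backward. Since $b_*\chi_0\beta^*$ is backward, $b$ is split epic.
So the right leg of $\chi$ is split epic.

We claim that if $\zeta$ is forward and $a_*\zeta=\chi$, then $\zeta=\nu_*\chi$ for a section $\nu$ of
$a$. Indeed, (B) applied to $a_*\zeta\beta^*=\chi\beta^*$ gives $\zeta\beta^*=\nu_*\chi\beta^*$ with
$a\nu=1$. By (F) we get $\nu_*\chi=\zeta\kappa^*$ for some $\kappa$. Applying $a_*$ gives
$\chi=\chi\kappa^*$. As $\chi$ is forward, $\kappa$ is invertible, and so
$\zeta=\nu_*\chi\kappa_*=\nu_*\chi$.

Now let $aw=1$. Apply Lemma \ref{lem:cores} in $\K$ to $g=w_*\chi$, $h_1=S(a_*)$ and $h_2=S(w^*)$,
noting that $h_1g=h_2g=\chi$. We obtain forward elements $\zeta_1,\zeta_2$ with
\[
 a_*\zeta_1=\chi=w^*\zeta_2,\qquad a_*\zeta_2=w^*\zeta_1 .
\]
By the claim, $\zeta_1=\nu_*\chi$ with $a\nu=1$. Then $w^*\nu_*=m_*m^*$, where $m$ is the equaliser of
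$\nu$ and $w$. So the right leg of $w^*\zeta_1$ factors through $m$. On the other hand,
$\chi=a_*w_*w^*\zeta_2$ is a restriction of $a_*\zeta_2$ in $\K'$, so the right leg of $a_*\zeta_2$ is
split epic. Hence $m$ is invertible. Thus $\nu=w$, and $w_*\chi=\zeta_1$ is forward.

Finally, (B) applied to $b_*\chi_0\beta^*=\chi\beta^*$ gives $\chi_0\beta^*=w_*\chi\beta^*$ for some
section $w$ of $b$. We have just shown that $w_*\chi$ is forward, so (F) gives
$\chi_0=w_*\chi\kappa^*$ for some $\kappa$. The invertible right leg of $\chi_0$ therefore factors
through $w$. So $w$ and $b$ are invertible, and $\chi$ is backward.
\end{proof}

By the dual of this lemma, a backward $\chi$ is balanced as soon as some $b_*\chi$ is forward. We
conclude that
\begin{equation}\label{eq:bal}
 \text{every forward element is $b_*\chi$ for some balanced $\chi$.}
\end{equation}

\subsection{Regular monomorphisms.}

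\begin{lemma}\label{lem:regular}
If $\xi$ is forward and $w$ is a regular monomorphism, then $w_*\xi$ is forward.
\end{lemma}

\begin{proof}
Write $w_*\xi=\xi_1\alpha^*$ with $\xi_1$ forward. We must show that $\alpha$ is invertible. Write
$\xi_1=b_*\chi$ with $\chi\in H(P,N)$ balanced, and $\chi\alpha^*=d_*\chi_0$ with $\chi_0$ backward.

The map $d$ is epic. For suppose that $f_1d=f_2d$, and let $w_i=(1,f_i)$ be the graph of $f_i$. Then
$w_{1*}\chi\alpha^*=w_{2*}\chi\alpha^*$. The element $w_{2*}\chi$ is forward by Lemma
\ref{lem:balanced}, so (F) gives $w_{1*}\chi=w_{2*}\chi\kappa^*$. Comparing right legs, $w_1$ factors
through $w_2$, and so $f_1=f_2$.

Now $bd$ is the right leg of $w_*\xi$, so it factors through $w$. As $d$ is epic and $w$ is regular, $b$
factors through $w$. Hence $\xi_1=w_*\xi'$ for some $\xi'$. Applying $w^*$ to $w_*\xi=\xi_1\alpha^*$ gives
$\xi=\xi'\alpha^*$, and by (F) we have $\xi'=\xi t^*$ for a section $t$ of $\alpha$. The invertible left
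leg of $\xi_1=w_*\xi t^*$ then factors through $t$. So $t$ and $\alpha$ are invertible.
\end{proof}

Taking $\xi$ to be an identity of $\K$, we see that a right adjoint sends $w_*$ to a forward morphism for
every regular monomorphism $w$. Dually, a left adjoint sends $w^*$ to a backward morphism.

\subsection{Two-sided adjoints.}\label{app:two}

\begin{proof}[Proof of Proposition \ref{prop:adjoint}]
Let $\Phi$ be both left and right adjoint to $S$, and form $H$ from $\Phi\dashv S$. For a regular
monomorphism $w$, the morphism $Sw_*$ is forward and $Sw^*$ is backward. Since $w^*w_*=1$, their shapes
are $\bar w_*$ and $\bar w^*$ for a single monomorphism $\bar w$. The same is true of $\Phi$.

\medskip\noindent\emph{Step 1: for every map $f$, the identity is a restriction of $|Sf^*||Sf_*|$.}
Let $k_1,k_2$ be the kernel pair of $f$, with diagonal $d$. Then $|Sf^*||Sf_*|=|Sk_{2*}||Sk_1^*|$ has the
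restriction
\[
 |Sk_{2*}|\,\bar d_*\bar d^*\,|Sk_1^*|=|S(k_{2*}d_*d^*k_1^*)|=1.
\]
In particular, the left leg of $Sf_*$ and the right leg of $Sf^*$ are split epic. Again the same is true
of $\Phi$.

\medskip\noindent\emph{Step 2: if $\chi\in H(A,N)$ is balanced, then $g_*\chi$ is forward for every map $g$.}
Let $\alpha\colon P\to A$ be the left leg of $g_*\chi$. It is a pullback of the left leg of $Sg_*$, so by
Step 1 it has a section $t$. By \eqref{eq:bal} we can write $g_*\chi=b_*\chi_1\alpha^*$ with
$\chi_1\in H(P,N_1)$ balanced, and (B) then gives
\[
 \chi_1\alpha^*=d_*\chi
\]
for some $d\colon N\to N_1$. This element also has left leg $\alpha$, so it suffices to show that it is
forward.

Let $\Phi t_*$ and $\Phi t^*$ have shapes $u_*$ and $u^*$. The monomorphism $u$ is split. Indeed, let $l$
and $r$ be the legs of $\Phi\alpha_*$, and let $\sigma$ be a section of $l$. Then $|\Phi\alpha_*|u_*=1$
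forces $r\sigma u=1$.

The $\K'$-shape of $\chi_1$ is $\iota^*$ for some $\iota\colon N_1\to\Phi P$. Form the pullback
$\iota n=u\iota_0$, so that $n$ is a regular monomorphism. We compute two $\K'$-shapes:
\[
 |\chi_1t_*|=\iota^*u_*=n_*\iota_0^*,\qquad
 |n^*\chi_1\alpha^*|=\iota_0^*u^*|\Phi\alpha^*|=\iota_0^*|\Phi(t^*\alpha^*)|=\iota_0^* .
\]

The second says that $n^*d_*\chi$ is backward, so the pullback of $d$ along $n$ is invertible. Hence
$n=dn'$ and $n^*d_*=n'^*$, where the regular monomorphism $n'$ is the pullback of $n$ along $d$. Thus
\[
 n'^*\chi=n^*\chi_1\alpha^*.
\]

The first shows that $n_*(n^*\chi_1t_*)=\chi_1t_*$. This element is forward, so the left leg of
$n^*\chi_1t_*$ is split epic. In other words, $t$ factors through the left leg of $n^*\chi_1$. It follows
that the left leg of $n^*\chi_1\alpha^*=n'^*\chi$ is split epic.

Let the $\K$-shape of $\chi$ be $c_*$. The left leg of $n'^*\chi$ is the pullback of the monomorphism
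$\overline{n'}$ along $c$. Being split epic, it is invertible. So $n'^*\chi$ is forward and $c$ factors
through $\overline{n'}$. Therefore $n'_*n'^*\chi$ has the same $\K$-shape as $\chi$, and $d_*\chi$ has the
same $\K$-shape as
\[
 d_*n'_*n'^*\chi=n_*(n'^*\chi).
\]
This is forward by Lemma \ref{lem:regular}, as required.

\medskip\noindent\emph{Step 3: conclusion.}
By Step 2 and \eqref{eq:bal}, $f_*\xi$ is forward for every map $f$ and every forward $\xi$. Taking $\xi$ to
be an identity of $\K$ shows that $Sf_*$ is forward. The hypothesis on $S$ is self-dual, so $Sf^*$ is
backward. Let their shapes be $g_*$ and $h^*$. By Step 1 the identity is a restriction of $h^*g_*$, and this
means that $g=h$.
\end{proof}

\subsection{Frobenius monoids in spans of sets.}
The description of the pairing by a bijection, with which the next proof begins, is also the starting point
of \cite[\S4]{CKM}.

\begin{lemma}\label{lem:sets}
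The only special commutative Frobenius monoid on a set $X$ in $(\Span(\Set),\times)$ is the standard one.
\end{lemma}

\begin{proof}
Regard spans as matrices of cardinals. The pairing $\epsilon\mu$ and the copairing $\delta\eta$ are mutually
inverse symmetric $X\times X$ matrices. So both are the permutation matrix of an involution $x\mapsto\bar x$.
Let $T(a,b,c)$ be the entries of $\epsilon\mu(\mu\otimes1)$, which are symmetric in all three arguments. The
Frobenius law gives
\[
 \mu(a,b;c)=T(a,b,\bar c),\qquad\delta(c;a,b)=T(c,\bar a,\bar b).
\]
So speciality and the unit law imply
\[
 \sum_{a,b}T(x,\bar a,\bar b)\,T(a,b,\bar x)=1,\qquad
 \sum_v\eta(v)\,T(v,x,\bar z)=\begin{cases}1&x=z,\\0&x\neq z.\end{cases}
\]
Call $(a,b)$ a solution for $x$ if its term in the first sum is nonzero. Each $x$ has exactly one solution,
and by symmetry its two entries are equal.

Let $(y,y)$ be the solution for $x$, so that $T(x,\bar y,\bar y)T(y,y,\bar x)\ne0$. The same two factors show
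that $(\bar y,x)$ is a solution for $y$. Hence $x=\bar y$, and $T(x,x,x)\ne0$. This holds for every $x$.

If $\eta(v)\neq0$, the unit law with $x=v$ and $z=\bar v$ now gives $v=\bar v$. Given any $x$, use the unit law
to choose $v$ with $\eta(v)T(v,x,\bar x)\ne0$. Since $v=\bar v$, the pair $(x,v)$ is a solution for $x$. So
$x=v$, and the involution is trivial.

The first sum now reads $\sum_{a,b}T(x,a,b)^2=1$. Thus $T(x,x,x)=1$ and all other entries vanish, which says
that $\mu=\Delta^*$ and $\delta=\Delta_*$. The unit and counit laws then give $\eta={!^*}$ and $\epsilon={!_*}$.
\end{proof}

\end{document}
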